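# A short proof of the Joos–Kühn theorem on fractional cycle decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joos and Kühn proved that every large $k$-uniform hypergraph with minimum codegree at least $(1/2+\varepsilon)n$ has a fractional decomposition into tight cycles of any sufficiently large fixed length $\ell$. They proved the same for all well-connected hypergraphs, with two-sided bounds on the weights. We give a short, elementary proof of both statements. An explicit product formula approximately decomposes *every* edge weighting close to $1$, and a telescoping series turns these approximations into an exact decomposition. A separate last section shows that the method also gives the threshold bound $1/2+O_k(1/\ell)$, whose error term has the right order when $k\nmid\ell$.

## 1. Introduction

Let $H$ be a $k$-uniform hypergraph ($k$-graph) with $n$ vertices and edge set $E\ne\emptyset$, where $k\ge2$. A *neighbour* of a $(k-1)$-set $x$ is a vertex $v$ with $x\cup\{v\}\in E$. We write $d(x)$ for the number of neighbours of $x$, and $\delta(H)$ and $\Delta(H)$ for the minimum and maximum of $d(x)$. Logarithms are natural.

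An *$\ell$-cycle* $C$ has distinct vertices $v_1,\dots,v_\ell$ and edges $e_i=\{v_i,\dots,v_{i+k-1}\}$, with indices modulo $\ell$. We write $x_i=e_{i-1}\cap e_i$. For a weighting $\omega$ of the $\ell$-cycles of $H$, put
$$\partial\omega(e)=\sum_{C\ni e}\omega(C)\qquad(e\in E).$$
A *fractional $C_\ell^k$-decomposition* is a nonnegative $\omega$ with $\partial\omega\equiv1$. The threshold $\delta^*_{C_\ell^k}$ is the infimum of all $\delta$ such that every sufficiently large $k$-graph with $\delta(H)\ge\delta n$ has one.

Let $\Omega$ be the set of the $k!\,|E|$ ordered edges of $H$. A *step* leads from $(v_1,\dots,v_k)\in\Omega$ to any $(v_2,\dots,v_{k+1})\in\Omega$. Let $W_m(s,t)$ be the number of $m$-step walks from $s$ to $t$; vertices may repeat. Following [JK], call $H$ *$(\alpha,\ell_0)$-connected* if $W_{\ell_0-1}(s,t)\ge\alpha n^{\ell_0-1}/|\Omega|$ for all $s,t\in\Omega$.

### Known results

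The main theorem of Joos and Kühn [JK] and its strong form are as follows.

**Theorem A.** *For all $k\ge2$ and $\varepsilon>0$, we have $\delta^*_{C_\ell^k}\le 1/2+\varepsilon$ for all sufficiently large $\ell$.*

**Theorem B.** *For all $\alpha\in(0,1)$, $\mu\in(0,1/3)$ and $k,\ell\ge2$, the following holds for all sufficiently large $n$. Let $H$ be an $(\alpha,\ell_0)$-connected $k$-graph on $n$ vertices, where $\ell_0\ge k+1$ and $\ell\ge180k\frac{\ell_0}{\alpha}\log\frac{\ell_0}{\alpha}\log\frac1\mu$. Then $H$ has a fractional $C_\ell^k$-decomposition $\omega$ such that, for every $\ell$-cycle $C$,*
$$(1-\mu)\frac{2|E|}{\Delta(H)^\ell}\le\omega(C)\le(1+\mu)\frac{2|E|}{\delta(H)^\ell}.$$

Their proof chooses random regular transition systems, shows by a concentration argument that these preserve connectivity, and counts compatible cycles using Markov chain mixing. It corrects the errors by routing a flow through gadgets called transporters, and finally averages over many transition systems. Theorem A also needs a connecting lemma of Rödl, Ruciński and Szemerédi, which [JK] proves by an induction due to Reiher. I know of no other proof of Theorem B, or of Theorem A for general $k$.

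Quantitatively, [JK] gives $\delta^*_{C_\ell^k}\le 1/2+O_k(\ell^{-1/(4k!)})$ and a lower bound $1/2+\Omega_k(1/\ell)$ for $k\nmid\ell$, and asks for the true dependence on $\ell$. Lo, Piga and Sanhueza-Matamala [LPS, Proposition 2.1] showed that
$$\delta^*_{C_\ell^k}\ge\frac12+\frac1{4(\ell-1)}\qquad\text{if }\ell>k\text{ and }k\nmid\ell. \tag{1}$$

More is known for graphs. For odd $\ell\ge5$, Bryant, Dukes, Horsley, Maenhaut and Montgomery [BDHMM] bounded the threshold by $\frac12+\frac1{2\ell-4}$. The exact value for odd $\ell$ is $\frac12+\frac1{2\ell-2}$. This is due to Delcourt and Postle [DP] for $\ell=3$, to Granet and Horsley [GH] for $\ell\ge73$, and to Hou, Hu and Wang [HHW] in the remaining cases. These results cover neither $k\ge3$ nor Theorem B.

### What is new

Our main contribution is a short proof of the following statement. Theorems A and B each follow from it in a few lines (Section 3).

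**Theorem 1.** *Let $\alpha,\mu\in(0,1]$, and let $m\ge k\ge2$ and $\ell$ be integers with*
$$\ell\ge\frac{4m}{\alpha}\log\frac{1000\,m}{\alpha^{k+1}\mu}. \tag{2}$$
*Let $n$ be sufficiently large in terms of $\alpha,\mu,\ell$, and let $H$ be a $k$-graph on $n$ vertices with*
$$\sum_{u\in\Omega}\min\{W_m(s,u),W_m(s',u)\}\ge\alpha n^m\qquad\text{for all }s,s'\in\Omega. \tag{3}$$
*Then $H$ has a fractional $C_\ell^k$-decomposition $\omega$ such that, for every $\ell$-cycle $C$,*
$$\frac1{1+\mu}\cdot\frac{2|E|}{d(x_1)\cdots d(x_\ell)}\le\omega(C)\le(1+\mu)\,\frac{2|E|}{d(x_1)\cdots d(x_\ell)}. \tag{4}$$

The proof uses no transition systems, concentration inequalities, gadgets, flows or connecting lemma, and it quotes no outside result. The conclusion is sharper than that of Theorem B, since it determines each weight up to a factor $1+\mu$.

Section 4, which is not needed for Theorems A and B, inserts a better mixing estimate into the same argument.

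**Theorem 2.** *For all $\ell>k\ge2$ we have $\delta^*_{C_\ell^k}\le\frac12+\frac{900k^5}{\ell}$.*

Together with (1), this gives $\delta^*_{C_\ell^k}=1/2+\Theta_k(1/\ell)$ for $k\nmid\ell$. For these $\ell$ it answers the question of Joos and Kühn up to a factor depending only on $k$.

**Sources of ideas.** Counting cycles through the mixing of a walk on $\Omega$ is the idea of [JK], and we keep it. Walks driven by edge weights have been used for tight Hamilton cycles, for example in [JKS, JX]. The contraction argument in Section 2.3 is classical (Markov, Doeblin, Dobrushin). Lemma 3 is the successive approximation familiar from the proof of the open mapping theorem. The new point is that the weighted walk approximates a whole cube of edge weightings, so it can correct its own errors.

## 2. Proof of Theorem 1

### 2.1. From approximate to exact

**Lemma 3.** *Let $0<\eta<1$ and $Q=[1-\eta,1+\eta]^E$. Suppose that for each $c\in Q$ there is a nonnegative weighting $\omega_c$ of the $\ell$-cycles with $\|\partial\omega_c-c\|_\infty\le\eta/2$. Then there are $c_1,c_2,\ldots\in Q$ such that $\omega=\sum_{i\ge1}2^{-i}\omega_{c_i}$ is a fractional $C_\ell^k$-decomposition.*

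*Proof.* Put $c_1=\mathbf 1$ and $c_{i+1}=\mathbf 1+2(c_i-\partial\omega_{c_i})$. By induction, every $c_i$ lies in $Q$. The series converges, because $\partial\omega_{c_i}\le3$ and hence $0\le\omega_{c_i}\le3$. Finally,
$$\partial\omega=\sum_{i\ge1}2^{-i}\Bigl(c_i-\tfrac12c_{i+1}+\tfrac12\mathbf 1\Bigr)=\tfrac12c_1+\tfrac12\mathbf 1=\mathbf 1.\qquad\square$$

### 2.2. The product formula

Given $c\colon E\to(0,2]$, write $c(E)=\sum_{e\in E}c(e)$ and $d_c(x)=\sum_{e\supset x}c(e)$. Define
$$\omega_c(C)=2\,c(E)\prod_{i=1}^{\ell}\frac{c(e_i)}{d_c(x_i)}. \tag{5}$$

Give each ordered edge the weight of its underlying edge. Consider the random walk on $\Omega$ that steps from $(v_1,\dots,v_k)$ to $t=(v_2,\dots,v_{k+1})$ with probability $c(t)/d_c(x)$, where $x=\{v_2,\dots,v_k\}$. Let $P$ be its transition matrix. The weights of the predecessors of $t$ sum to $d_c(x)$, so $\sum_s c(s)P(s,t)=c(t)$. Hence
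$$\pi(t)=\frac{c(t)}{k!\,c(E)}$$
is a stationary distribution.

**Lemma 4.** *If $\ell\ge2k$ and every entry of $P$ is at most $K/n$, then*
$$\|\partial\omega_c-c\|_\infty\le2n^k\max_{t\in\Omega}\bigl|P^\ell(t,t)-\pi(t)\bigr|+\frac{2\ell^2K^\ell}{n}.$$

*Proof.* An $\ell$-step walk from $t$ to $t$ is determined by its first $\ell$ vertices, of which the first $k$ form $t$. Call the walk *proper* if these $\ell$ vertices are distinct, in which case it traces an $\ell$-cycle. At most $\ell^2n^{\ell-k-1}$ of the walks are improper, and each has probability at most $(K/n)^\ell$. So the total probability $q(t)$ of the proper ones satisfies
$$|q(t)-P^\ell(t,t)|\le\ell^2K^\ell n^{-k-1}.$$

Since $\ell\ge2k$, two edges of an $\ell$-cycle share $k-1$ vertices only if they are consecutive. Thus each $\ell$-cycle $C$ through an edge $e$ is traced by exactly two proper walks that start at an ordering of $e$, one in each direction. The probability of each is the product in (5), that is, $\omega_c(C)/(2c(E))$. Summing over the $k!$ orderings $t$ of $e$, we get
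$$\partial\omega_c(e)=c(E)\sum_tq(t),\qquad\text{while}\qquad c(e)=c(E)\sum_t\pi(t).$$
Subtract, and use $k!\,c(E)\le2n^k$. $\square$

### 2.3. Completing the proof

Put $\eta=\mu/(8\ell)$ and let $c\in[1-\eta,1+\eta]^E$. We show that $\omega_c$ satisfies (4) and that $\|\partial\omega_c-c\|_\infty\le\eta/2$. Theorem 1 then follows from Lemma 3, since (4) is preserved by averaging.

**The weights.** Each ratio $c(e)/d_c(x)$ with $x\subset e$ is within a factor $(1-2\eta)^{\pm1}$ of $1/d(x)$. Likewise $c(E)$ is within this factor of $|E|$. Moreover,
$$(1-2\eta)^{\ell+1}\ge1-\frac\mu2\ge\frac1{1+\mu}\ge\frac12. \tag{6}$$
Hence $\omega_c$ satisfies (4).

Let $x$ be a $(k-1)$-subset of an edge. Applying (3) with $s=s'$ an ordered edge ending in $x$ gives $\alpha n^m\le d(x)n^{m-1}$. So $\alpha n\le d(x)\le n$, and (6) shows that
$$\text{every walk with }j\le\ell\text{ steps has probability between }\tfrac12n^{-j}\text{ and }2(\alpha n)^{-j}. \tag{7}$$

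**Mixing.** For $f\colon\Omega\to\mathbb R$, write $\operatorname{osc}f=\max f-\min f$. Clearly $\operatorname{osc}(Pf)\le\operatorname{osc}f$. By (3) and (7), any two rows of $P^m$ have common mass
$$\sum_u\min\{P^m(s,u),P^m(s',u)\}\ge\alpha/2.$$
This common part cancels in $P^mf(s)-P^mf(s')$, and the two remainders have the same mass, at most $1-\alpha/2$. Therefore
$$\operatorname{osc}(P^mf)\le(1-\alpha/2)\operatorname{osc}f.$$

Fix $t\in\Omega$ and take $f=P^k(\cdot,t)$. There is at most one $k$-step walk between two given ordered edges, so $0\le f\le2(\alpha n)^{-k}$ by (7). By stationarity, $\pi(t)$ is an average of the values of $P^{\ell-k}f=P^\ell(\cdot,t)$. Since $\lfloor(\ell-k)/m\rfloor\ge\ell/m-2$, we obtain
$$|P^\ell(t,t)-\pi(t)|\le\operatorname{osc}(P^{\ell-k}f)\le2(\alpha n)^{-k}(1-\alpha/2)^{\ell/m-2}\le6(\alpha n)^{-k}\exp(-2\lambda),$$
where $\lambda=\alpha\ell/(4m)$.

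**The error.** We have $\exp(-\lambda)\le1/\lambda=4m/(\alpha\ell)$, and (2) gives $\exp(-\lambda)\le\alpha^{k+1}\mu/(1000m)$. Multiplying, we get $\exp(-2\lambda)\le\alpha^k\mu/(250\ell)$. By (2) and (7), Lemma 4 applies with $K=2/\alpha$. For large $n$ it yields
$$\|\partial\omega_c-c\|_\infty\le\frac{12\mu}{250\,\ell}+\frac{2\ell^2(2/\alpha)^\ell}{n}\le\frac{\mu}{16\,\ell}=\frac\eta2.\qquad\blacksquare$$

## 3. Deduction of Theorems A and B

**Proof of Theorem A.** We may assume $\varepsilon<1/2$. If $\delta(H)\ge(1/2+\varepsilon)n$, then any two $(k-1)$-sets have at least $2\varepsilon n$ common neighbours. Given $s,s'\in\Omega$, extend both by the same vertex, $k$ times in succession. There are at least $(2\varepsilon n)^k$ choices for the sequence of $k$ new vertices. Each such sequence is an ordered edge reached in $k$ steps from both $s$ and $s'$. So (3) holds with $m=k$ and $\alpha=(2\varepsilon)^k$. Apply Theorem 1 with $\mu=1$. $\blacksquare$

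**Proof of Theorem B.** Put $m=\ell_0-1\ge k$. Each of the $|\Omega|$ terms in (3) is at least $\alpha n^m/|\Omega|$, so (3) holds. Both $a=\log(\ell_0/\alpha)$ and $b=\log(1/\mu)$ exceed $1$. Hence
$$\frac{4m}{\alpha}\log\frac{1000\,m}{\alpha^{k+1}\mu}\le\frac{4\ell_0}{\alpha}\bigl(7+(k+1)a+b\bigr)\le24k\,\frac{\ell_0}{\alpha}\,ab\le\ell,$$
which is (2). The required bounds follow from (4), because $\delta(H)\le d(x_i)\le\Delta(H)$ and $1/(1+\mu)\ge1-\mu$. $\blacksquare$

This completes the proof of the Joos–Kühn theorems, with $24$ in place of $180$.

## 4. The order of the threshold

We now prove Theorem 2. Put $\varepsilon=900k^5/\ell$. We may assume $\varepsilon<1/2$, as the bound is trivial otherwise. Let $n$ be large and $\delta(H)\ge(1/2+\varepsilon)n$. We apply Lemma 3 with $\eta=1/3$, so it suffices to show that $\|\partial\omega_c-c\|_\infty\le1/6$ for every $c\in[2/3,4/3]^E$.

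Fix such a $c$, and let $X$ be the set of $(k-1)$-tuples of distinct vertices. All codegrees lie in $[n/2,n]$, and any two edge weights differ by a factor of at most $2$. Thus, for all $s,t\in\Omega$,
$$P(s,t)\le\frac4n,\qquad\frac1{2n|X|}\le\pi(t)\le\frac4{n|X|}. \tag{8}$$
Let $\|\cdot\|$ be the norm of $L^2(\Omega,\pi)$. Since $\pi$ is stationary, $P$ preserves $\pi$-means and does not increase this norm.

The next lemma views $P^k$ as a systematic-scan Gibbs sampler, that is, as a product of projections. It then changes one coordinate at a time, as in the Efron–Stein inequality.

**Lemma 5.** *If $f$ has $\pi$-mean zero, then $\bigl(1+\frac{\varepsilon}{64k^3}\bigr)\|P^kf\|^2\le\|f\|^2$.*

*Proof.* Let $\Pi_i$ be the transition matrix on $\Omega$ that resamples coordinate $i$ according to $\pi$, conditionally on the other coordinates. It acts on $L^2(\Omega,\pi)$ as the orthogonal projection onto the functions that do not depend on coordinate $i$. If we write each new vertex of our walk in the place of the vertex just dropped, then $k$ steps resample coordinates $1,\dots,k$ in turn. Hence $P^k=\Pi_1\cdots\Pi_k$.

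Put $g_i=\Pi_i\cdots\Pi_kf$, $g_{k+1}=f$ and $g=g_1=P^kf$. By Pythagoras,
$$D:=\|f\|^2-\|g\|^2=\sum_{i=1}^k\|g_{i+1}-g_i\|^2.$$
By Cauchy–Schwarz, $h_i=g-g_i$ satisfies $\|h_i\|^2\le kD$. Our aim is to show that $\|g\|^2\le64k^3D/\varepsilon$.

Since $g$ does not depend on the first coordinate, we regard it as a function of $x=(v_2,\dots,v_k)\in X$. For $2\le i\le k$, put
$$a_i(x)=\sum_{v:\,(v,x)\in\Omega}h_i(v,x)^2.$$
By (8), the uniform average of $a_i$ over $X$ is at most $2n\|h_i\|^2\le2nkD$.

Suppose that $x,x'\in X$ differ only in the entry $v_i$. Each of their at least $2\varepsilon n$ common neighbours $v$ satisfies $g_i(v,x)=g_i(v,x')$, and so $g(x)-g(x')=h_i(v,x)-h_i(v,x')$. Squaring and summing over these $v$ gives
$$(g(x)-g(x'))^2\le\frac{a_i(x)+a_i(x')}{\varepsilon n}.$$

Now let $(x,y)$ be a uniformly random pair of disjoint tuples in $X$, and change $x$ into $y$ one entry at a time. Every tuple along the way is uniformly distributed on $X$. So each of the $k-1$ increments of $g$ has expected square at most $4kD/\varepsilon$. By Cauchy–Schwarz,
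$$\mathbb E\,(g(x)-g(y))^2\le4k^3D/\varepsilon. \tag{9}$$

Let $\nu$ be the distribution of $(v_2,\dots,v_k)$ under $\pi$. By (8), $\nu(x)\le4/|X|$ for all $x$. As $g$ has mean zero,
$$2\|g\|^2=\sum_{x,y\in X}\nu(x)\nu(y)(g(x)-g(y))^2.$$
By (9), the disjoint pairs contribute at most $64k^3D/\varepsilon$. The tuples meeting a given tuple have $\nu$-measure at most $4k^2/n$. Since $(g(x)-g(y))^2\le2g(x)^2+2g(y)^2$, the intersecting pairs contribute at most $16k^2\|g\|^2/n\le\|g\|^2$. Hence $\|g\|^2\le64k^3D/\varepsilon$. $\square$

**Proof of Theorem 2.** Fix $t\in\Omega$ and let $f=P^k(\cdot,t)-\pi(t)$, which has mean zero. By (8) and the uniqueness of $k$-step walks, all entries of $P^k$ lie in $[0,(4/n)^k]$. Hence $\|f\|\le(4/n)^k$. Also $P^k(t,s)\le2\cdot4^k\pi(s)$ for all $s$, because $\pi(s)\ge1/(2n^k)$.

Apply Lemma 5 a total of $\lfloor\ell/k\rfloor-2\ge896k^4/\varepsilon$ times. Since $1+z\ge2^z$ for $z\in[0,1]$, each application multiplies the norm by at most $2^{-\varepsilon/(128k^3)}$. So $\|P^{\ell-2k}f\|\le2^{-7k}\|f\|$, and
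$$|P^\ell(t,t)-\pi(t)|=\Bigl|\sum_sP^k(t,s)\,(P^{\ell-2k}f)(s)\Bigr|\le2\cdot4^k\,\|P^{\ell-2k}f\|\le2\,(8n)^{-k}.$$
Lemma 4 with $K=4$ now gives
$$\|\partial\omega_c-c\|_\infty\le4\cdot8^{-k}+\frac{2\ell^24^\ell}{n}\le\frac16$$
for large $n$, as required. $\blacksquare$
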